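\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title{Radiation damping cannot set the tail of friction noise:\\
Sharp bound and fluctuation-dissipation relation for a sliding block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $1/\omega^6$ noise spectrum of a sliding spring-block has been
attributed to a white random force and a first-order radiation reaction.
We treat the reaction to all orders. For every exponent $n$ and every
frequency band, we find the smallest error with which any linear passive
damping can turn a white force into a $1/\omega^n$ spectrum. For $n>4$ it
vanishes if and only if the ratio of the band edges is at most
$\tan^2(\pi/4+\pi/n)$, which is $7+4\sqrt3\approx13.9$ for $n=6$. Over two
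decades, $\omega^6$ times the spectrum must vary by a factor above 23.
Abrupt failures of asperities do give a $1/\omega^6$ tail, with nonlinear
feedback and in stick-slip. For single-asperity events we show that its
amplitude is exactly $2\bar\kappa P/m^2$, where $P$ is the radiated power,
$\bar\kappa$ the stiffness lost per event and $m$ the mass of the block.
\end{abstract}

\maketitle

From Amontons and Coulomb to Bowden and Tabor, the study of solid friction
was mainly the study of a mean force. Fluctuations gained importance when
stick-slip was proposed as the mechanism of earthquakes \cite{BB66}. The
rate-and-state laws that followed \cite{statevar} summarise slow laboratory
sliding. When they are used for fast slip, the energy lost to waves has to
be included, often as a damping term \cite{Rice}. It is therefore important
to know how radiation shows itself in a laboratory measurement.

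Johansen and Sornette \cite{JS} proposed that it shows in the position noise
of a block held by a spring on a moving table. They found a decay close to
$1/\omega^6$, where inertia alone gives $1/\omega^4$, and explained it by a
white force and an Abraham-Lorentz reaction. They left three questions open:
the reaction beyond first order, a fluctuation-dissipation relation for the
noise amplitude, and the extension to stick-slip. Later work has instead
modelled the random force. Wear debris produces $1/\omega$ force noise
\cite{Duarte}. Xu, Zhou and Persson measured position exponents between 4
and 5 and obtained exponents from 4 to 6 in models of fluctuating contacts
\cite{Xu}. These models do not tell us whether a better damping law would
fit equally well.

General restrictions on damping come from passivity. It excludes the
Abraham-Lorentz law at infinite frequency \cite{Ford}, but an experiment
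covers only a finite band. On a finite band, sum rules bound the error with
which a passive system approximates a given complex response \cite{sumrule},
and the optimum can be computed numerically \cite{Ivanenko}. A noise
spectrum gives less information, since both the phase and the scale of the
response are unknown.

Here, we solve this finite-band problem exactly for all power laws. The
solution, Eqs.~(\ref{Bn})--(\ref{R}), shows that no linear passive reaction
of any order sustains the mechanism of Ref.~\cite{JS} much beyond one
decade. We then derive a relation, Eq.~(\ref{FDT}), between the amplitude of
a $1/\omega^6$ tail and the radiated power, which also holds in stick-slip.
To our knowledge both results are new. We report no new data, and we
question the interpretation in Ref.~\cite{JS}, not the measurements.

The steel block of Ref.~\cite{JS} has mass $m=28.5$~g and the spring has
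stiffness $k=22.4$~N/m, so that $\omega_0=\sqrt{k/m}\approx28$~s$^{-1}$. The
proposed equation of motion is
\be\label{JSeq}
\ddot x+c_{rad}\dddot x+c_{vis}\dot x+\omega_0^2x=\eta(t),
\ee
with $\langle\eta(t)\eta(t')\rangle=b\,\delta(t-t')$ and a fitted value
$c_{rad}\approx0.02$~s. We take the time dependence $e^{-i\omega t}$ and
normalise spectra by $\var x=\int_{-\infty}^\infty S\,d\omega/2\pi$. Then
\be\label{JSspec}
S(\omega)=\frac{b}{(\omega^2-\omega_0^2)^2
+\omega^2(c_{rad}\omega^2-c_{vis})^2}.
\ee

Let us first calculate the reaction of the waves emitted by the net friction
force $F$. The block obeys
\be\label{Newton}
Dx=F,\qquad D=k-m\omega^2 .
\ee
The table feels $-F$ and its surface moves by $-GF$, where $G(\omega)$ is
its tangential compliance under the block. The friction law, whatever its
form, acts on the relative displacement $z=x+GF$. Eliminating $x$ gives, to
all orders in $G$,
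\be\label{allorders}
\frac{D}{1+DG}\,z=F .
\ee
For an elastic half-space, the idealisation used in Ref.~\cite{JS},
$G\simeq G_0+i\gamma\omega$ at long wavelengths, with
$\gamma\approx3/(8\pi\rho c_s^3)$ \cite{Persson}. For steel,
$\rho=7800$~kg/m$^3$ and $c_s=3200$~m/s give
$\gamma\approx5\times10^{-16}$~s$^3$/kg. To first order in $G$, the
radiative part of the left side of (\ref{allorders}) is
\be\label{fifth}
\gamma\,\frac{d}{dt}\Big(m\frac{d^2}{dt^2}+k\Big)^{2}z .
\ee
The fifth derivative corresponds to the known $\omega^4$ damping rate of an
adsorbed molecule \cite{Persson}. The third derivative corresponds to
$c_{rad}=2\gamma k\approx2\times10^{-14}$~s, twelve orders of magnitude
below the fitted value. At $\omega=10^3$~s$^{-1}$ the whole of (\ref{fifth})
is about $10^{-8}$ of the inertial force.

One may object that a real table is finite, and that asperities could
radiate collectively and renormalise the coefficient. We therefore drop all
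assumptions on the geometry and on the strength of the coupling. We keep
only the picture behind (\ref{JSeq}), in which a white force acts on the
block and the surroundings react linearly. Thus
\be\label{white}
S(\omega)=m^2b/|K|^2,
\ee
where $K$ is the total dynamic stiffness. Radiation and viscous losses are
causal and supply no net energy. The most general stiffness with this
passivity property is, in the variable $y=\omega^2$ \cite{Ford},
\be\label{passive}
K(y)=k-my-y\int_0^\infty\frac{d\mu(y')}{y'-y}.
\ee
Here $\mu$ is any positive measure with $\int d\mu/(1+y')<\infty$, and $k$
and $m$ include any added stiffness or mass. Real frequencies correspond to
$y+i0$. Writing $K=|K|e^{-i\phi}$, we see that $\ln K$ is analytic for
$\im y>0$ and that
\be\label{phase}
0\le\phi\le\pi\ \ (\im y>0),\qquad \phi=0\ \ (y<0).
\ee
Conversely, a function with these properties that is continuous up to the
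half-line $y\le0$ has the form (\ref{passive}) with $k,m\ge0$ \cite{SSV}.

We can now state the main result. Consider a band whose edges have the ratio
$B=e^{2h}$, and choose the unit of frequency so that $u=\ln\omega$ runs from
$-h$ to $h$. Define the misfit to the law $1/\omega^n$, $n>0$, as the ratio
of the supremum to the infimum of $\omega^nS$ on the band. Let $R_n(B)$ be
the infimum of this misfit over all passive surroundings. Then $R_n(B)=1$ if
$n\le4$. For $n>4$, $R_n(B)=1$ if and only if
\be\label{Bn}
B\le B_n=\tan^2\Big(\frac\pi4+\frac\pi n\Big).
\ee
For $B>B_n$, let $g\in(0,h)$ be the unique solution of
\be\label{gdef}
I(g)\equiv\int_g^h\!\varrho\,du=\frac{2\pi}{n},\quad
\varrho=\left|\frac{\sinh^2u-\sinh^2g}{\sinh^2h-\sinh^2u}\right|^{1/2}\!.
\ee
Then, whatever the values of $m$, $k$ and $b$,
\be\label{R}
\ln R_n(B)=2n\int_0^g\varrho\,du .
\ee

The proof uses an inequality valid for all passive $K$ and one function that
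saturates it. The inequality comes from a gain-phase relation of the kind
introduced by Bode \cite{Bode}. For any $0<g<h$, set
$(y_1,y_2,y_3,y_4)=(e^{-2h},e^{-2g},e^{2g},e^{2h})$. These points divide the
real axis into a lower window $(y_1,y_2)$, a gap $(y_2,y_3)$, an upper
window $(y_3,y_4)$ and the exterior. Let
\be
W(y)=\prod_{j=1}^4(y-y_j)^{-1/2},
\ee
with principal roots. On the real axis $W/|W|$ equals $i$ in the lower
window, $-1$ in the gap, $-i$ in the upper window and $1$ in the exterior.

Cauchy's theorem gives $\int W\,dy=0$ and $\int W\ln K\,dy=0$ along the real
axis. This remains true if $K$ has undamped resonances. To see this, map the
half-plane onto the unit disc $|\zeta|<1$. Since $\ln K$ has a bounded
imaginary part, it lies in the Hardy space $H^3$ by the theorem of M.~Riesz.
The function $W\,dy/d\zeta\propto\prod_j(\zeta-\zeta_j)^{-1/2}$ lies in
$H^{3/2}$. Their product is in $H^1$, so its boundary integral vanishes
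\cite{Duren}.

The imaginary part of the first identity shows that $|W|$ has the same
integral $N$ over the two windows. Denote the averages with weight $|W|/N$
over the upper and lower windows by $\langle\cdot\rangle_+$ and
$\langle\cdot\rangle_-$. The imaginary part of the second identity, together
with (\ref{phase}), gives
\begin{align}
\langle\ln|K|\rangle_+-\langle\ln|K|\rangle_-
&=\int_{\rm gap}\!\frac{\phi|W|}{N}dy-\int_{\rm ext}\!\frac{\phi|W|}{N}dy
\nonumber\\
&\le\frac{\pi}{N}\int_{\rm gap}|W|\,dy .\label{window}
\end{align}
Equality holds when $\phi=\pi$ in the gap and $\phi=0$ in the exterior.

To construct the optimal stiffness $K_*$, define
\begin{align}
r(y)&=\frac{(y-y_2)^{1/2}(y-y_3)^{1/2}}{(y-y_1)^{1/2}(y-y_4)^{1/2}},
\nonumber\\
\ln K_*(y)&=\frac n4\int_0^y\big[1-r(y')\big]\frac{dy'}{y'} .\label{Kstar}
\end{align}
Since $y_1y_4=y_2y_3$, we have $r(0)=r(\infty)=1$. Hence $\ln K_*$ is
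analytic in the upper half-plane, and bounded and continuous on its closure.
In the exterior $r$ is real. It equals $i\varrho$ in the lower window,
$\varrho$ in the gap and $-i\varrho$ in the upper window, because
$(y-y_2)(y-y_3)=4y(\sinh^2u-\sinh^2g)$ and likewise for the denominator.

Now follow $d\ln K_*/du=(n/2)(1-r)$ along the real axis. The phase is zero
below the band. It rises monotonically to $nI(g)/2$ across the lower window,
stays there in the gap, and returns to zero across the upper window since
$\varrho$ is even. By the maximum principle, $K_*$ satisfies (\ref{phase})
whenever $I(g)\le2\pi/n$. For the modulus, the same equation shows that
$\ln(\omega^n/|K_*|^2)$ is constant on each window and increases
monotonically across the gap by $2n\int_0^g\varrho\,du$.

The function $I(g)$ decreases continuously to zero as $g\to h$, and the
substitution $c=\cosh u$ gives
\be
I(0)=\int_1^{\cosh h}\!\!\frac{dc}{\sqrt{\cosh^2h-c^2}}
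=\arcsin\frac{B-1}{B+1}.
\ee
The condition $I(0)\le2\pi/n$ always holds for $n\le4$, and is equivalent to
(\ref{Bn}) for $n>4$. When it holds, (\ref{Kstar}) with $g=0$ is passive and
gives the power law exactly. When it fails, (\ref{gdef}) has a unique
solution, and the corresponding $K_*$ is passive and saturates
(\ref{window}). Comparing any passive $K$ with this $K_*$ in (\ref{window}),
we obtain
\be\label{rise}
\langle\ln\omega^nS\rangle_+-\langle\ln\omega^nS\rangle_-
\ \ge\ 2n\int_0^g\varrho\,du\ >0 .
\ee
No passive system therefore has a smaller misfit than $K_*$. Finally, for
given $m$ and $k$, the stiffness $K=k-my+\Lambda K_*$ is passive, and
$K/(\Lambda K_*)\to1$ uniformly on the band as $\Lambda\to\infty$. This
completes the proof of (\ref{Bn})--(\ref{R}).

The allowed bands are narrow: $B_5\approx39.9$,
$B_6=7+4\sqrt3\approx13.9$ and $B_8\approx5.8$. The misfit beyond them can
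be bounded in elementary terms. In $I(g)$ we have
$du=\coth u\,dc/c\ge\coth h\,dc/c$, which gives
$I(g)\ge(\pi/2)(\cosh h-\cosh g)/\sinh h$. In the gap, the convexity of
$\sinh u$ for $u>0$ gives $\varrho\ge(1-u^2/g^2)^{1/2}\sinh g/\sinh h$.
Hence
\be\label{explicit}
\cosh g\ge\cosh h-\frac4n\sinh h,\quad
\ln R_n\ge\frac{\pi n}{2}\,\frac{g\sinh g}{\sinh h}.
\ee
For $n=6$ and $B=100$, we have $\cosh h=5.05$ and $\sinh h=4.95$. Then
$\cosh g\ge1.75$ and $\ln R_6>3.16$, so that $R_6>23$.

Inequality (\ref{rise}) also applies to curved spectra. It forces
$\omega^nS$ to rise somewhere, so the local exponent $-d\ln S/d\ln\omega$
cannot stay at or above $n$ over a band wider than $B_n$. Take
(\ref{JSspec}) with the fitted value $c_{rad}\omega_0=0.56$ and with the
viscous term neglected. In terms of $Y=\omega^2/\omega_0^2$, its local
exponent is
\be
6-\frac{2(Y-1)(Y-3)}{(Y-1)^2+0.3136\,Y^3}.
\ee
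This exceeds $5.6$ for all $Y\ge1$, because $0.125Y^3-1.6Y^2+7.2Y-5.6$ is
increasing and is positive at $Y=1$. Since $B_{5.6}\approx19.2$, no linear
passive reaction to a white force reproduces this curve from $\omega_0$ to
$20\,\omega_0$, that is, from $4.5$ to $90$~Hz. Higher-order radiation terms
cannot repair the model while leaving its spectrum unchanged on this band.

We now turn to nonlinear friction, and to what a $1/\omega^6$ tail does
measure. Suppose that $F$ is stationary with finite variance, and that it
changes smoothly except for jumps $\Delta$ when asperities fail. The rate
and the sizes of the jumps may depend in any way on the past motion. This
allows for ageing, velocity weakening and periods of sticking. The standard
decomposition of such a process \cite{Bremaud} is
\be\label{doob}
dF=\beta\,dt+dM,\qquad\langle dM^2\rangle=A\,dt,\quad
A=\nu\langle\Delta^2\rangle .
\ee
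Here $\nu$ is the mean rate of events, $\beta$ is the expected rate of
change of $F$ given the past, and $M$ has uncorrelated increments. We assume
that $A$ and $\var\beta$ are finite.

The signals $\dot F$ and $\dot M$ have spectral densities $\omega^2S_F$ and
$A$. Their cross-spectrum is at most $(\omega^2S_FA)^{1/2}$ in modulus. The
spectral density of their difference $\beta$ is therefore at least
$(|\omega|\sqrt{S_F}-\sqrt A)^2$. Integrating, and using $S_F=D^2S$ from
(\ref{Newton}), we get
\be\label{tail}
\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}
\Big(m\,|\omega(\omega^2-\omega_0^2)|\sqrt S-\sqrt A\Big)^2\le\var\beta .
\ee
The mean square of the bracket over an octave $[\Omega,2\Omega]$ is thus at
most $\pi\var\beta/\Omega$. It follows that $m^2\omega^6S$, averaged over an
octave, tends to $A$. That jumps fix such a tail through their second moment
is known from pinned elastic systems, where it appears as a cusp in the
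force correlation \cite{LDW}. Inequality (\ref{tail}) controls the approach
to the tail with inertia and feedback included.

The same argument can be applied to $\dot x$ instead of $F$. If
$\ddot x=a+\eta$, where $\eta$ is white and $a$ is any stationary
acceleration of finite variance, then
$\int(\omega^2\sqrt S-\sqrt b)^2d\omega/2\pi\le\var a$. A white force
therefore ends in a $1/\omega^4$ tail for such nonlinear reactions as well.

It remains to connect $A$ with radiation. Let $C$ be the symmetric positive
definite stiffness matrix of the contacts present before an event, including
all their elastic interactions. Let $f$ be the vector of their shear forces
and $e=(1,\dots,1)^T$, so that $F=e^Tf$. In the event, a set $J$ of contacts
slips by a vector $s$ that vanishes outside $J$, and $f$ becomes $f-Cs$. We
use Orowan's idealisation of brittle failure \cite{Orowan}. The event is
over before the block moves or another event starts, the slipping contacts
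carry their final force while they slip, and breaking them costs no other
energy.

The elastic energy then falls by $f^Ts-\frac12s^TCs$, of which $(f-Cs)^Ts$
is spent in sliding. The remainder $E$ leaves as waves. Thus
\be\label{event}
E=\tfrac12\,s^TCs,\qquad\Delta=-e^TCs .
\ee
This is a balance between two static states, so it involves no expansion of
the radiation reaction. Let $q$ be the restriction of $Ce$ to $J$, and $C_J$
the corresponding block of $C$. The Cauchy-Schwarz inequality gives
\be\label{CS}
\Delta^2\le2\kappa E,\qquad\kappa=q^TC_J^{-1}q,
\ee
with equality when $J$ is a single contact. The minimum of $(e-s)^TC(e-s)$
over slips on $J$ is $e^TCe-\kappa$. Hence $\kappa$ is the shear stiffness
that the interface loses when the contacts in $J$ are released.

We sum (\ref{CS}) over events. Let $P=\nu\langle E\rangle$ be the radiated
power and $\bar\kappa=\langle\kappa E\rangle/\langle E\rangle$. For
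single-contact events $A=2\bar\kappa P$, that is,
\be\label{FDT}
\lim_{\omega\to\infty}\omega^6S(\omega)=\frac{2\bar\kappa P}{m^2},
\ee
with the limit understood as in (\ref{tail}). If several contacts fail
together, the right side is an upper bound, so the spectrum gives a lower
bound on the radiated power. When (\ref{JSspec}) is fitted to this tail,
(\ref{FDT}) reads $b=2\bar\kappa Pc_{rad}^2/m^2$. This is a
fluctuation-dissipation relation of the kind asked for in Ref.~\cite{JS}. It
contains no temperature, and neither the rate nor the size distribution of
the events is needed once $\bar\kappa$ is known. If all the frictional work
is radiated, $P=\langle F\rangle v$ at driving speed $v$. The amplitude of
the tail therefore tests whether radiation controls friction, which the
exponent cannot do.

For the experiment of Ref.~\cite{JS} we can only estimate orders of
magnitude. If the tail (\ref{FDT}) is already reached on $[\Omega,2\Omega]$,
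this octave alone contributes $A/2\pi\Omega$ to $\var F$. Hence
$P\le\pi\Omega\var F/\bar\kappa$. Assume $\Omega=200$~s$^{-1}$, force
fluctuations smaller than the weight of $0.28$~N, and
$\bar\kappa\sim10^6$~N/m, as for steel contacts a few microns in radius.
Then $P\lesssim5\times10^{-5}$~W, whereas a friction coefficient of $0.2$ at
$0.35$~m/s dissipates $2\times10^{-2}$~W. With these values, either
radiation takes a small share of the work or its tail lies at much higher
frequencies.

The success of the fit is also easy to understand. Equation (\ref{JSeq}) is
identical to $m\ddot x+kx=F$ with
\be\label{lag}
c_{rad}\dot F+F=-m(c_{vis}-c_{rad}\omega_0^2)\,\dot x+m\eta .
\ee
For $c_{vis}>c_{rad}\omega_0^2$ this is a stable model in which the friction
force has a memory time $c_{rad}$. The random force on the block is then
coloured, so there is no conflict with (\ref{Bn}). The two readings can be
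separated by applying a small oscillating force to the sliding block. The
response falls as $1/\omega^2$ according to (\ref{lag}), and as $1/\omega^3$
for an Abraham-Lorentz reaction.

These results bear on the high-frequency cut-off of earthquake acceleration
spectra \cite{Aki}, which Ref.~\cite{JS} related to radiation damping. By
(\ref{Bn}), passive damping of a single element driven by a white force
cannot make its acceleration power spectrum fall as $1/\omega^2$ or faster
over more than a factor $13.9$ in frequency. In such a model, a wider
cut-off has to come from the source force itself or from attenuation along
the path, which our bound does not restrict.

In conclusion, we have determined exactly how well linear passive damping of
any order can imitate a power-law noise spectrum on a finite band. A
$1/\omega^6$ decay over a frequency ratio larger than $7+4\sqrt3$ cannot be
such a reaction to a white force. For brittle contacts the same decay arises
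from jumps of the force, in steady sliding and in stick-slip, and its
amplitude gives the radiated power through (\ref{FDT}). Simultaneous
measurements of position noise, interfacial stiffness and acoustic emission
would test this relation. Its extension to events that overlap in time
remains open.

\end{document}
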